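\documentclass[11pt]{amsart}

\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\R}{\mathbb R}
\newcommand{\Tc}{\Theta_c}
\newcommand{\eps}{\varepsilon}

\title[A pointwise proof of the gradient estimate]{A pointwise proof of the gradient estimate for the Lagrangian mean curvature equation with Lipschitz phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Chen, Zhou and Zhu recently proved an interior gradient estimate for the equation
\[
 \sum_{i=1}^n\arctan\lambda_i(D^2u)=\theta(x)
\]
when $n\ge3$ and the phase $\theta\ge(n-2)\pi/2$ is Lipschitz. We give a short, self-contained proof that uses only the first and second derivative tests at a maximum point. The bound is explicit, and the method extends to dimension two.
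\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the Lagrangian mean curvature equation
\begin{equation}\label{eq:phase}
\sum_{i=1}^n\arctan\lambda_i=\theta(x),
\end{equation}
in which $\lambda_1\ge\dots\ge\lambda_n$ are the eigenvalues of $D^2u$. Throughout, $\Tc=(n-2)\pi/2$ is the critical phase, and $B_r\subset\R^n$ is centered at the origin unless a center is shown. Our aim is an elementary proof of the interior gradient estimate for Lipschitz phases $\theta\ge\Tc$.

For constant phases in this range, gradient estimates go back to Warren--Yuan \cite{WY2,WY3}. Fan--Li--Wang \cite{FLW} showed that they fail at subcritical phases. For variable phases, Bhattacharya \cite{B} treated $\theta\in C^1$ with $\inf\theta>\Tc$, and Bhattacharya--Mooney--Shankar \cite{BMS} treated $\theta\in C^2$ with $\theta\ge\Tc$. The proof in \cite{BMS} is pointwise, but it needs $D\theta$ to be small where $\theta$ is close to $\Tc$.

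The Lipschitz case was settled for $n\ge3$ by Chen--Zhou--Zhu \cite[Theorem 1.1]{CZZ}. Their proof, the only earlier one known to us, uses integral estimates. It combines a divergence identity for Newton tensors, the Hessian measure estimates of Trudinger--Wang \cite{TW}, a semiconvexity argument, the Michael--Simon Sobolev inequality, and Moser iteration. We prove their theorem without any of these tools, in the following explicit form.

\begin{theorem}\label{thm:main}
Let $n\ge3$, and let $u\in C^3(B_4)$ solve \eqref{eq:phase} with $\Tc\le\theta<n\pi/2$. Suppose that $M=\osc_{B_4}u$ and $K=\Lip_{B_4}\theta$ are finite. Then
\begin{equation}\label{eq:main}
\sup_{B_1}|Du|\le 1+10^4n^2\,(M+KM^2).
\end{equation}
\end{theorem}

With one classical inequality for subharmonic functions, the method also covers the plane, which is excluded in \cite{CZZ}. For planar estimates under other hypotheses on the phase, see \cite{BMS,BSW}.

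\begin{theorem}\label{thm:plane}
Let $n=2$, and let $u\in C^3(B_4)$ solve \eqref{eq:phase} with $0\le\theta<\pi$. If $M=\osc_{B_4}u$ and $K=\Lip_{B_4}\theta$ are finite, then $\sup_{B_1}|Du|\le C(M,K)$.
\end{theorem}

The idea is as follows. The linearized operator $L$ satisfies $L|Du|\ge-K$, and the difficulty is to absorb the constant $K$. We consider a maximum point of $|Du|+h$, where $h$ is the exponential of a localized multiple of $u$. At such a point $Lh$ is at least of order $1/h$, so it dominates $K$ if $h$ is \emph{small}, of a size $\eps$ with $K\eps\ll1$.

So small a perturbation cannot bound the gradient in one step. It does show that if $|Du(y)|\ge t$ with $t$ large, then $|Du|\ge t+\eps$ at a nearby point. A radial barrier shows that $u$ is $\frac12$-H\"older continuous, and this places the new point within distance $O(t^{-2})$ of $y$. Since $\sum_j(t+j\eps)^{-2}$ converges, repeating the step would make $|Du|$ unbounded on a compact set.

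Several ingredients are borrowed. Adding a function of $u$ to $|Du|$, and reading off a large negative eigenvalue from the first derivative test, is the method of \cite{WY2,WY3,B,BMS}; see also Trudinger \cite{T}. The barrier argument is the one used for $k$-convex functions with $k>n/2$ in \cite[Section 2]{TW}. Using a H\"older estimate to prepare a Bernstein argument goes back to Ladyzhenskaya and Ural'tseva; see \cite[Chapter 15]{GT}. Chains of points with summable steps are familiar from the proof of the Harnack inequality in \cite[Section 4.2]{CC}. Our contribution is the additive growth inequality of Proposition~\ref{prop:growth}, and the observation that it suffices.

Section~2 contains the H\"older estimate and Section~3 the growth inequality. In Section~4 we combine them to prove Theorem~\ref{thm:main}, and then treat the plane.

\section{A H\"older estimate for the solution}

The lower bound on the phase enters through the next lemma. It is essentially contained in Wang--Yuan \cite[Lemma 2.1]{WaY}, and we include the proof.

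\begin{lemma}\label{lem:eigen}
Let $n\ge2$. Suppose that $\sum_i\arctan\lambda_i\ge\Tc$ and $\lambda_n<0$. Then $\lambda_i\ge|\lambda_n|$ for all $i<n$. If $n\ge3$, then also $\lambda_1>2|\lambda_n|$.
\end{lemma}

\begin{proof}
Write $\lambda_i=\cot\beta_i$ with $0<\beta_1\le\dots\le\beta_n<\pi$. The phase condition says that $\sum_i\beta_i\le\pi$. With $\beta=\pi-\beta_n\in(0,\pi/2)$, we therefore have
\[
\beta_1+\dots+\beta_{n-1}\le\beta,\qquad \cot\beta=|\lambda_n|.
\]
Thus $\beta_i\le\beta$ for $i<n$, which is the first claim. If $n\ge3$, then $\beta_1\le\beta/2$, and so
\[
\lambda_1\ge\cot(\beta/2)=2\cot\beta+\tan(\beta/2)>2|\lambda_n|.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:holder}
Under the assumptions of Theorem~\ref{thm:main},
\[
|u(x)-u(y)|\le M|x-y|^{1/2}\quad\text{for all }x,y\in B_3.
\]
\end{lemma}

\begin{proof}
Since $\theta>0$, the function $u$ is not constant, so $M>0$. Fix $y\in B_3$ and let $b(x)=u(y)+M|x-y|^{1/2}$. We have $u\le b$ at $y$ and on $B_4\setminus B_1(y)$. If $u>b$ somewhere, then $u-b$ has a maximum at a point $z$ with $0<|z-y|<1$, and $D^2u(z)\le D^2b(z)$.

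The eigenvalues of $D^2b(z)$ are $2t,\dots,2t,-t$, where $t=\frac M4|z-y|^{-3/2}>0$. Hence $\lambda_n\le-t$ and $\lambda_1\le2t\le2|\lambda_n|$ at $z$, contrary to Lemma~\ref{lem:eigen}. Thus $u\le b$. Exchanging $x$ and $y$ completes the proof.
\end{proof}

\section{A growth inequality for the gradient}

In this section $n\ge2$, and $u\in C^3(B_4)$ solves \eqref{eq:phase} with $\theta\ge\Tc$ and $K=\Lip_{B_4}\theta<\infty$. The left side of \eqref{eq:phase} is a smooth function of the matrix $A=D^2u$, with derivative $(I+A^2)^{-1}$. Hence $\theta\in C^1$, and differentiating the equation in a constant direction $\nu$ gives
\[
Lu_\nu=\theta_\nu,\qquad\text{where }L=\sum_{i,j}g^{ij}\partial_{ij},\quad (g^{ij})=\bigl(I+(D^2u)^2\bigr)^{-1}.
\]
If $Du(z)\ne0$ and $\nu=Du(z)/|Du(z)|$, then $|Du|-u_\nu$ has a minimum at $z$. Therefore
\begin{equation}\label{eq:sub}
L|Du|\ge Lu_\nu=\theta_\nu\ge-K\quad\text{at }z.
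\end{equation}

\begin{proposition}\label{prop:growth}
Let $0<\rho\le\eps\le N$ with $24K\eps\le1$, and let $\overline{B_\rho(y)}\subset B_4$. Suppose that
\[
|u-u(y)|\le N\rho\ \text{ in }B_\rho(y),\qquad |Du(y)|\ge20nN.
\]
Then
\[
\max_{\overline{B_\rho(y)}}|Du|>|Du(y)|+\eps.
\]
\end{proposition}

\begin{proof}
Suppose instead that $|Du|\le|Du(y)|+\eps$ on $\overline{B_\rho(y)}$. Set
\[
\zeta(x)=\frac{u(x)-u(y)}{N\rho}-\frac{2|x-y|^2}{\rho^2},
\qquad h=2\eps e^{\zeta},\qquad w=|Du|+h,
\]
and let $z$ maximize $w$ over $\overline{B_\rho(y)}$. Since $\zeta\le1$ and $w(z)\ge w(y)=|Du(y)|+2\eps$, we have
\begin{equation}\label{eq:size}
\eps\le h(z)\le6\eps,\qquad |Du(z)|\ge|Du(y)|-4\eps\ge(20n-4)N.
\end{equation}
On $\partial B_\rho(y)$ we have $\zeta\le-1$ and hence $h<\eps$. So $z$ is an interior point, and $w$ is $C^2$ near $z$.

From now on we compute at $z$, in orthogonal coordinates that diagonalize $D^2u(z)$. With $\nu=Du/|Du|$, the condition $Dw=0$ reads
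\begin{equation}\label{eq:first}
\lambda_i\nu_i=-h\zeta_i,\qquad 1\le i\le n.
\end{equation}
Together with \eqref{eq:size}, this gives
\[
-\lambda_n\ge-\sum_i\lambda_i\nu_i^2=h\,\nu\cdot D\zeta
\ge h\left(\frac{|Du|}{N\rho}-\frac4\rho\right)
\ge\frac{(20n-8)h}{\rho}\ge\frac{16nh}{\rho}=:\mu.
\]
Here $\mu\ge1$ because $h\ge\eps\ge\rho$. By Lemma~\ref{lem:eigen},
\begin{equation}\label{eq:large}
\lambda_n\le-\mu,\qquad \lambda_i\ge\mu\quad\text{for }i<n.
\end{equation}

We now estimate the two terms of $hLh=h^2\sum_i g^{ii}\zeta_i^2+h^2L\zeta$. By \eqref{eq:first} and $|\lambda_i|\ge1$,
\[
h^2\sum_i g^{ii}\zeta_i^2=\sum_i\frac{\lambda_i^2}{1+\lambda_i^2}\,\nu_i^2\ge\frac12.
\]
By \eqref{eq:large},
\[
h^2L\zeta
=\frac{h^2}{N\rho}\sum_i\frac{\lambda_i}{1+\lambda_i^2}
-\frac{4h^2}{\rho^2}\sum_i\frac1{1+\lambda_i^2}
\ge-\frac{h^2}{N\rho\mu}-\frac{4nh^2}{\rho^2\mu^2}
=-\frac{h}{16nN}-\frac1{64n}.
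\]
Finally, $h\le6\eps$ gives $Kh\le1/4$ and $h\le6N$. Using \eqref{eq:sub} and $n\ge2$, we obtain
\[
hLw\ge\frac12-Kh-\frac{h}{16nN}-\frac1{64n}
\ge\frac12-\frac14-\frac3{16}-\frac1{128}>0.
\]
This is impossible at an interior maximum of $w$.
\end{proof}

\section{Proof of the main theorem and the planar case}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Recall that $M>0$. Let
\[
\eps=\frac{M}{1+24KM},\qquad a=(20nM)^2,\qquad T=1+\frac a\eps,
\]
so that $\eps\le M$ and $24K\eps\le1$. For $j\ge1$, set $t_j=T+j\eps$ and $\rho_j=a/t_j^2$. Then
\begin{equation}\label{eq:steps}
\rho_j\le\frac aT\le\eps,\qquad
\sum_{j\ge1}\rho_j\le\frac a\eps\int_T^\infty\frac{dt}{t^2}=\frac{a}{\eps T}<1.
\end{equation}
The numbers $N_j=M\rho_j^{-1/2}$ satisfy $N_j\ge M\ge\eps$ and $20nN_j=t_j$.

Suppose that $|Du(x_1)|\ge t_1$ for some $x_1\in B_1$. We construct points $x_2,x_3,\dots$ with
\[
|x_{j+1}-x_j|\le\rho_j,\qquad |Du(x_{j+1})|\ge t_{j+1}.
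\]
Once $x_1,\dots,x_j$ are chosen, \eqref{eq:steps} gives $\overline{B_{\rho_j}(x_j)}\subset B_2$. On this ball, $|u-u(x_j)|\le M\rho_j^{1/2}=N_j\rho_j$ by Lemma~\ref{lem:holder}. Proposition~\ref{prop:growth}, with $y=x_j$, $\rho=\rho_j$ and $N=N_j$, then provides $x_{j+1}$.

All the points $x_j$ lie in $B_2$, and $|Du(x_j)|\to\infty$. This contradicts the continuity of $Du$ on $\overline{B_2}$. Hence
\[
\sup_{B_1}|Du|\le t_1=1+400n^2M(1+24KM)+\eps,
\]
and \eqref{eq:main} follows because $\eps\le M$.
\end{proof}

The rest of the paper is needed only for Theorem~\ref{thm:plane}. The assumption $n\ge3$ entered only through Lemma~\ref{lem:holder}. In the plane we replace the barrier by the Milloux--Schmidt inequality; see \cite[(2)]{HKN}. It states that if $v$ is subharmonic in a disc $B_r(y)\subset\R^2$, if $v\le M$ there with $M\ge0$, and if $\inf_{\partial B_t(y)}v\le0$ for every $0<t<r$, then
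\begin{equation}\label{eq:milloux}
v(x)\le\frac{4M}{\pi}\arctan\sqrt{\frac{|x-y|}{r}}\quad\text{for }0<|x-y|<r.
\end{equation}

\begin{lemma}\label{lem:plane}
Under the assumptions of Theorem~\ref{thm:plane}, there is $H=H(M,K)\ge1$ such that
\[
|u(x)-u(y)|\le H|x-y|^{2/5}\quad\text{for all }x,y\in B_3.
\]
\end{lemma}

\begin{proof}
By symmetry it is enough to bound $u(x)-u(y)$ from above. Let $s=|x-y|>0$ and $r=s^{1/5}$. If $r\ge1/(4+4K)$, then $u(x)-u(y)\le M\le(4+4K)^2Ms^{2/5}$. So assume $r<1/(4+4K)$. Then $s<r$, $\overline{B_r(y)}\subset B_4$, and $\theta$ oscillates by less than $1/2$ on $B_r(y)$.

Suppose first that $\theta\ge\pi/2$ somewhere in $B_r(y)$. Then $\arctan\lambda_2>\theta-\pi/2>-\pi/4$ throughout this disc. Hence $u-u(y)+|\cdot-y|^2/2$ is convex there. It vanishes at $y$ and is at most $M+1$, so
\[
u(x)-u(y)\le(M+1)s/r\le(M+1)s^{2/5}.
\]

Suppose next that $\theta<\pi/2$ in $B_r(y)$. Then $u-|\cdot-y|^2/2$ has no local minimum in this disc, since $D^2u\ge I$ would force $\theta\ge\pi/2$. Consequently $\min_{\partial B_t(y)}u\le u(y)+t^2/2$ for $0<t<r$. Also $\Delta u\ge0$ by Lemma~\ref{lem:eigen}. Thus \eqref{eq:milloux} applies to $v=u-u(y)-r^2/2$ and gives
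\[
u(x)-u(y)\le\frac{r^2}2+2M\sqrt{s/r}=\Bigl(\frac12+2M\Bigr)s^{2/5}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
With $H$ as in Lemma~\ref{lem:plane}, set
\[
\eps=\frac1{1+24K},\qquad t_j=T+j\eps,\qquad
\rho_j=\Bigl(\frac{40H}{t_j}\Bigr)^{5/3},\qquad N_j=H\rho_j^{-3/5}.
\]
Since $5/3>1$, we can choose $T=T(M,K)>0$ so large that $\sum_{j\ge1}\rho_j<\eps\le1$. Then $\rho_j\le\eps\le N_j$ and $40N_j=t_j$. By Lemma~\ref{lem:plane}, $|u-u(y)|\le N_j\rho_j$ on every disc $B_{\rho_j}(y)\subset B_2$. The construction of the points $x_j$ in the proof of Theorem~\ref{thm:main} now applies without change, and yields $\sup_{B_1}|Du|\le T+\eps$.
\end{proof}

\bigskip

\noindent\textbf{Declaration on the use of AI:} This paper, including its proofs, was produced by an AI system.

\end{document}
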